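\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal{H}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CAT}{CAT}

\title{Median spaces and uniform exactness of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guentner and Niblo proved that a group acting on a finite dimensional
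$\CAT(0)$ cube complex inherits exactness from its vertex stabilisers.
We prove that exactness passes from the point stabilisers to the group
for an arbitrary isometric action on a median space of finite rank
with complete intervals, for instance a finite product of real trees.
The same holds for uniform exactness in the sense of Ozawa, with a
modulus depending only on the rank and on the modulus of the
stabilisers. Consequently every cocompactly cubulated group is
uniformly exact. Among groups acting freely on $\CAT(0)$ cube
complexes of a given dimension, every convergent sequence of marked
groups has an exact limit and converges strongly.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite symmetric subset of a group a \emph{window} if it
contains the identity. A discrete group $G$ is \emph{exact}, or has
\emph{Property $A$}, if to each window $S$ and each $\eps>0$ one can
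associate a finite set $F\subset G$ and a map $\nu:G\to\Prob(G)$ with
\begin{enumerate}
\item $\supp\nu_g\subset F$ for all $g\in G$;
\item $\|s\cdot\nu_g-\nu_{sg}\|<\eps$ for all $s\in S$ and $g\in G$.
\end{enumerate}
Norms of measures are $\ell^1$-norms throughout. The condition holds
precisely when $G$ admits an amenable action on a compact space, and
precisely when $C^*_r(G)$ is exact \cite{HR,O1}.

The definition gives no control over $F$. A class of groups is
\emph{uniformly exact} if there is a function $R$, its
\emph{modulus}, such that for every group in the class and every
window with at most $m$ elements one may take
\begin{equation*}
  F=S^{R(m,\eps)}.
\end{equation*}
This is a strong demand even on a single group, since the elements of
$S$ may be arbitrarily long and the subgroups they generate may be
arbitrarily distorted. The notion is due to Ozawa \cite{O3}, in an
equivalent form with one parameter. He established it for a class of
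groups including the free groups, and used it to study limits in the
space of marked groups.

Finite dimensional $\CAT(0)$ cube complexes have Property $A$
\cite{CN,BCGNW}. Guentner and Niblo \cite{GN} used this geometry to
show that a countable group acting on such a complex is exact as soon
as its vertex stabilisers are. Their argument, like the recent proof
that $\CAT(0)$ groups are exact \cite{Had}, concerns one action and
one window at a time. If the window is allowed to vary, the actions
degenerate to non-discrete actions on \emph{median spaces}, which are
related to cube complexes as real trees are to simplicial trees. Such
actions may have dense orbits, and the probability measures that the
geometry provides no longer have supports in a common countable set.
Our first result is that exactness is inherited nonetheless. All
median spaces in this paper are assumed to have complete intervals;
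this is automatic for cube complexes and for real trees.

\begin{thma}
Let a group $G$ act by isometries on a median space of finite rank.
Then $G$ is exact if and only if the stabiliser of every point is
exact.
\end{thma}

No discreteness, stability or finiteness assumption is made on the
action. Our main result is that the theorem holds uniformly over all
groups, spaces and actions at once.

\begin{thmb}
Let $\cc$ be a uniformly exact class of groups and let $r\geq0$. The
groups which act by isometries on a median space of rank at most $r$,
with point stabilisers in $\cc$, form a uniformly exact class.
\end{thmb}

The following application concerns only cube complexes, and does not
require local finiteness or cocompactness.

\begin{thmc}
Fix $r$ and $n$. The groups which act on a $\CAT(0)$ cube complex of
dimension at most $r$, with vertex stabilisers of order at most $n$,
form a uniformly exact class. If a sequence of marked groups $G_i$
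from this class converges to $G$, then $G$ is exact and
\begin{equation*}
  \lim_{i\to\infty}\|a\|_{C^*_r(G_i)}=\|a\|_{C^*_r(G)}
\end{equation*}
for every complex linear combination $a$ of words in the generators.
\end{thmc}

All three theorems rest on a construction of almost equivariant weight
functions whose common support has \emph{cardinality} bounded in terms
of $r$, $|S|$ and $\eps$ alone (Theorem~\ref{weights}). To obtain it
we compactify all actions simultaneously. In the limit, distances take
values in a countable ordered abelian group $\Lambda$. A point of the
compactification determines either a point of a fixed countable set,
or finitely many descending families of half spaces, which we call
gaps. A minimal gap carries a $\Lambda$-valued height function, well
defined up to a constant, and we use the amenability of $\Lambda$ to
pick out half spaces from it.

Gaps and their heights are modelled on Hagen's unidirectional boundary
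sets \cite{Hag} and on the associated characters studied by Caprace
\cite[Appendix]{CFI} and, for median spaces, by Fioravanti \cite{F2}.
Those objects lie at infinity, whereas a gap may lie inside a bounded
interval. The passage from Borel to continuous weights is Ozawa's
\cite{O2}, and the gluing construction in
Section~\ref{sec:permanence} is a quantitative form of the one in
\cite{O2,GN}.

The rank must be finite, because Osajda has constructed non-exact
groups acting properly on infinite dimensional $\CAT(0)$ cube
complexes \cite{Os}. In particular our results do not decide whether
Thompson's group $F$ is exact. Nor do they answer the question raised
in \cite{GN} of whether all Artin groups are exact. The moduli we
obtain come from a compactness argument and are not explicit.

Section~\ref{sec:median} collects what we need about median spaces.
In Section~\ref{sec:gaps} we construct the compactification and
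analyse its points. The weight functions are built in
Section~\ref{sec:weights}, and Theorems A and B are deduced in
Section~\ref{sec:permanence}. Section~\ref{sec:groups} contains the
proof of Theorem~C and some examples.

\section{Median spaces}\label{sec:median}

The \emph{interval} between points $x$ and $y$ of a metric space $X$ is
\begin{equation*}
  [x,y]=\{\,z : d(x,z)+d(z,y)=d(x,y)\,\}.
\end{equation*}
The space is \emph{median} if $[x,y]\cap[y,z]\cap[z,x]$ always
consists of a single point $m(x,y,z)$. In that case
\begin{equation}\label{gromov}
  2\,d(x,m(x,y,z))=d(x,y)+d(x,z)-d(y,z).
\end{equation}
Recall our standing assumption that intervals are complete.

A subset is \emph{convex} if it contains the interval between any two
of its points. A nonempty convex subset is again a median space. A
\emph{half space} is a nonempty convex set $h$ whose complement $h^*$
is also nonempty and convex. Thus $m(x,y,z)$ lies in $h$ exactly when
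at least two of $x,y,z$ do. Half spaces $h$ and $k$ are
\emph{transverse} if each of $h,h^*$ meets each of $k,k^*$. The
\emph{rank} of $X$ is the supremum of the sizes of families of
pairwise transverse half spaces.

\begin{ex}
The vertex set of a $\CAT(0)$ cube complex, with the edge path metric,
is a median space whose rank is the dimension of the complex. An
$\ell^1$-product of $r$ real trees is a median space of rank at most
$r$.
\end{ex}

We use the following standard facts, for which see
\cite{Rol,CDH,Bow}.
\begin{itemize}
\item[(M1)] The median is $1$-Lipschitz in each variable. Intervals
are convex, as are closures of convex sets.
\item[(M2)] Disjoint nonempty convex sets are separated by a half
space. Finitely many pairwise intersecting convex sets have a common
point.
\item[(M3)] The interval $[p,q]$, ordered by $a\leq b$ when
$a\in[p,b]$, is a lattice with least element $p$ and with join
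$a\vee b=m(a,b,q)$. The function $|a|=d(p,a)$ is strictly increasing
and $|a\vee b|\leq|a|+|b|$.
\end{itemize}
For the rest of the section $X$ has rank at most $r$. The next results
are variants of known ones (compare \cite{Bow,F1}), and we prove them
in the form required. A finite family in $[p,q]$ is
\emph{irredundant} if no member is below the join of the others.

\begin{lem}\label{width}
Let $p,q\in X$. Among the half spaces containing $q$ but not $p$,
every antichain for inclusion has at most $r$ members. Every
irredundant family in $[p,q]$ has at most $r$ members.
\end{lem}

\begin{proof}
Two incomparable half spaces containing $q$ but not $p$ are
transverse. Given an irredundant family $a_1,\dots,a_n$, let $c_i$ be
the join of the $a_j$ with $j\neq i$, and choose a half space $k_i$
containing $a_i$ and disjoint from $[p,c_i]$. As $a_i\in[p,q]$, it
contains $q$. It contains $a_j$ only when $j=i$, so the $k_i$ form an
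antichain.
\end{proof}

\begin{lem}\label{gate}
For each half space $h$ and point $p$ there is a unique point
$\pi_h(p)$ in the closure $\overline h$ which belongs to $[p,c]$ for
all $c\in\overline h$. A half space containing $\pi_h(p)$ but not $p$
contains $\overline h$.
\end{lem}

\begin{proof}
Choose $c_n\in h$ with $d(p,c_n)\to d(p,h)$. Replacing $c_{n+1}$ by
$m(p,c_n,c_{n+1})$ in turn, we may assume that $c_{n+1}\in[p,c_n]$.
The sequence is then Cauchy in $[p,c_1]$, and its limit $g$ is a point
of $\overline h$ nearest to $p$. For $c\in\overline h$ the point
$m(p,g,c)$ lies in $\overline h\cap[p,g]$, so it equals $g$. Hence
$g\in[p,c]$. Uniqueness is clear. If a half space omits both $p$ and
some $c\in\overline h$, then it omits $[p,c]$ and so omits $g$.
\end{proof}

We call $\pi_h(p)$ the \emph{gate} of $p$. A half space $k$
\emph{separates $p$ from $q$ strictly} if $d(p,k)>0$ and
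$d(q,k^*)>0$.

\begin{lem}\label{strict}
If $p\neq q$, then some half space separates $p$ from $q$ strictly.
\end{lem}

\begin{proof}
Suppose $y$ lies in the convex hull of the ball $B(p,\delta)$, and
hence in the convex hull of a finite subset $A$ of that ball. Every
half space containing $y$ but not $p$ contains some $a\in A$, and
therefore contains $m(p,y,a)$. By (M2), $y$ is the join in $[p,y]$ of
the points $m(p,y,a)$, each of which is within $\delta$ of $p$.
Passing to an irredundant subfamily with the same join gives
$d(p,y)\leq r\delta$. So for small $\delta$ the convex hulls of
$B(p,\delta)$ and $B(q,\delta)$ are disjoint, and (M2) applies.
\end{proof}

\begin{lem}\label{levels}
Let $p,o\in X$ and $t>0$. At most $r(r+1)$ half spaces contain $o$ and
lie at distance exactly $t$ from $p$.
\end{lem}

\begin{proof}
By Lemma~\ref{width} and Dilworth's theorem it suffices to show that a
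chain $h_1\supsetneq\dots\supsetneq h_n$ of such half spaces has
$n\leq r+1$. Assume $n\geq2$. As the distances agree, $g=\pi_{h_n}(p)$
is the gate of $p$ for every $h_i$. Taking $y\in h_1\setminus h_2$ we
have $g\in[p,y]\subset h_2^*$.

Put $h_{n+1}=\varnothing$ and fix $q\in h_n$. We claim that each set
$h_i\setminus h_{i+1}$ contains points of $[g,q]$ arbitrarily near
$g$. Take $y$ in this set and $z\in h_n$ near $g$. Then $u=m(p,y,z)$
lies in $h_i\setminus h_{i+1}$, and it is within $d(z,g)$ of
$m(p,y,g)=g$. The point $m(g,u,q)$ is as required.

We now work in the lattice $[g,q]$. Put $b_1=g$. For $i=2,\dots,n$
choose $u_i\in[g,q]\cap(h_i\setminus h_{i+1})$ and put
$b_i=b_{i-1}\vee u_i$. Then $b_i\in h_i$ and $b_{i-1}\notin h_i$, so
that $\delta_i=|b_i|-|b_{i-1}|$ is positive. By the claim we may make
the successive choices so that $|u_j|<\delta_i/n$ whenever $j>i$. The
join $c_i$ of the $u_j$ with $j\neq i$ then satisfies
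\begin{equation*}
  |c_i|\leq|b_{i-1}|+\sum_{j>i}|u_j|<|b_i|.
\end{equation*}
Since $b_{i-1}\leq c_i$, it follows that $u_i\not\leq c_i$. The family
$u_2,\dots,u_n$ is therefore irredundant, and $n-1\leq r$.
\end{proof}

The final result of the section allows us to argue by induction on the
rank.

\begin{prop}\label{rankdrop}
For each half space $h$ there is a nonempty convex subset of $X$, of
rank at most $r-1$, which is invariant under every isometry preserving
$h$.
\end{prop}

\begin{proof}
Let $Y\subset\overline h$ be the convex hull of $\pi_h(h^*)$. Suppose
that $Y$ has pairwise transverse half spaces $l_1,\dots,l_n$. By (M2)
there are points $p,q,u_i\in Y$ such that $p$ lies in none of them,
$q$ lies in all of them, and $u_i$ lies in $l_i$ alone. Replacing
$u_i$ by $m(p,q,u_i)$, assume $u_i\in[p,q]$. Let $c$ be the join of
all the $u_j$, and $c_i$ the join of those with $j\neq i$. Since
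$c\in l_i$ and $c_i\notin l_i$, some half space $k_i$ of $X$ separates
$c_i$ from $c$ strictly. It contains $c$ and $u_i$, and omits $p$ and
the other $u_j$. Thus the $k_i$ are pairwise transverse.

Both $k_i$ and $k_i^*$ meet $h$, because the separation is strict and
$c,c_i\in\overline h$. Both meet $Y$, so by convexity both meet
$\pi_h(h^*)$. If $k_i$ contains $\pi_h(x)$ with $x\in h^*$, then it
contains $x$; otherwise it would contain $\overline h$ by
Lemma~\ref{gate}. The same applies to $k_i^*$. Hence $h$ is transverse
to every $k_i$, and $n+1\leq r$.
\end{proof}

\section{Types and gaps}\label{sec:gaps}

Fix $r\geq1$ and a free group $\F$ with basis $s_1,\dots,s_m$. We
shall describe, using one countable list of names, the part of a
median space that an action of $\F$ can reach from a base point.

Let $P$ and $H$ be the smallest sets of formal expressions such that
$\F\subset P$ and, for all $p,q,q'\in P$ and $h\in H$,
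\begin{equation*}
  m(p,q,q')\in P,\qquad \pi_h(p)\in P,\qquad
  h^+(p,q),\ h^-(p,q)\in H.
\end{equation*}
The elements of the countable set $T=P\sqcup H$ are \emph{terms}. The
group $\F$ acts freely on $T$, by multiplying on the left each element
of $\F$ that occurs in a term.

Suppose $\F$ acts by isometries on a median space $X$ of rank at most
$r$ with more than one point. An \emph{evaluation} is an equivariant
map sending $P$ to points and $H$ to half spaces, subject to two
rules. The symbols $m$ and $\pi$ are interpreted as median and gate.
The values of $h^+(p,q)$ and $h^-(p,q)$ are complementary, and the
first separates the value of $p$ from that of $q$ strictly whenever
these differ. Evaluations exist: proceed by induction on the length of
terms, applying Lemma~\ref{strict} to one pair in each orbit.

A \emph{configuration} consists of such an action, an evaluation and a
point $o\in X$. Its \emph{type} is the list of truth values of the
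countably many statements
\begin{gather}
  p=q,\qquad h\subset k,\qquad p\in h,\qquad
  \textstyle\sum_i n_i\,d(p_i,h_i)\geq0,\label{plain}\\
  o\in h,\qquad q\in[p,o],\label{pointed}
\end{gather}
where the sums are finite with integer coefficients, and the points
and half spaces other than $o$ are values of terms. Let $Z$ be the
closure of the set of all types in the product topology. It is
compact, metrisable and totally disconnected. Replacing $o$ by $go$
leaves the coordinates \eqref{plain} unchanged and permutes the
coordinates \eqref{pointed}. This defines an action of $\F$ on $Z$ by
homeomorphisms.

Fix $z\in Z$ for the rest of the section. Write it as a limit of types
of configurations, and form the ultraproduct of these configurations
along a nonprincipal ultrafilter. We take the set theoretic
ultraproduct, so that distances lie in an ultrapower of $\R$ and no
infinitesimals are discarded. Half spaces, their closures and their
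gates are formed coordinatewise. The statements recorded in $z$ are
then exactly those which hold in the ultraproduct. The facts of
Section~\ref{sec:median} about finitely many points and half spaces
hold there as well, by \L o\'s's theorem.

Let $\p$ and $\h$ be the sets of values of the terms in $P$ and $H$,
and let $\Lambda$ be the ordered abelian group generated by the
distances $d(p,h)$ with $p\in\p$ and $h\in\h$. These are quotients of
$P$, of $H$, and of the free abelian group on $P\times H$. The
quotient maps and the order on $\Lambda$ are determined by
\eqref{plain}, so they are the same for all points in the orbit of
$z$. Put
\begin{equation*}
  \oo=\{\,h\in\h : o\in h\,\}.
\end{equation*}

A \emph{filter} is a nonempty set $I\subset\oo$ such that any two
members of $I$ contain a common member of $I$, and any element of $\h$
containing a member of $I$ belongs to $I$. Every nonempty chain in
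$\oo$ generates a filter. A \emph{lower bound} for a set of half
spaces is a half space contained in all of them. A point $p\in\p$
\emph{clears} $I$ if $d(p,h)=0$ for all $h\in I$. Since each
$\overline h$ is convex and contains $o$,
\begin{equation}\label{persist}
  \text{if $p$ clears $I$, then so does every $q\in\p\cap[p,o]$.}
\end{equation}
We say that $I$ is a \emph{gap at $p\in\p$} if no point of
$\p\cap[p,o]$ clears it, and a \emph{gap} if it is a gap at some $p$.

\begin{ex}
Let $\F$ act on $\R$ by translations with dense orbits, so that $\p$
is a countable dense set. If $o\notin\p$ there are two gaps. One
consists of the half lines in $\oo$ that are unbounded above, and the
other of those that are unbounded below. If $o\in\p$ there are no
gaps. In a limit of types with $o\to+\infty$ there is one.
\end{ex}

We shall use two observations repeatedly. First, by Lemma~\ref{width}
and Dilworth's theorem, any subset of $\oo$ whose members are at
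positive distance from a given point is a union of at most $r$ chains.
Second, given $p\in\p$ and finitely many filters which are not gaps,
some point of $\p\cap[p,o]$ clears them all. Indeed, we may clear them
one after another, by \eqref{persist}.

\begin{prop}\label{nogap}
If there are no gaps, then there is exactly one $q\in\p$ with
$d(q,h)=0$ for all $h\in\oo$.
\end{prop}

\begin{proof}
Take $p\in\p$, cover $\{h\in\oo:d(p,h)>0\}$ by at most $r$ chains, and
let $q\in\p\cap[p,o]$ clear the filters they generate. This point has
the required property. Any two distinct points of $\p$ are strictly
separated by some $k\in\h$. One of $k,k^*$ belongs to $\oo$, and it is
at positive distance from one of the two points.
\end{proof}

\begin{lem}\label{few}
Let $U\subset\oo$ and $p\in\p$. There are at most $r$ filters
contained in $U$ which have no lower bound in $U$ and are not cleared
by $p$.
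\end{lem}

\begin{proof}
Let $J_1,\dots,J_n$ be distinct filters of this kind, numbered so that
$J_i\not\subset J_j$ when $i<j$. Choose $h_i\in J_i$ successively so
that
\begin{equation*}
  d(p,h_i)>0,\qquad h_i\notin J_j\ \ (j>i),\qquad
  h_j\not\subset h_i\ \ (j<i).
\end{equation*}
This is possible because each single condition is met by some member
of $J_i$, and then by all smaller members. For $i<j$ we also have
$h_j\not\subset h_i$, since $h_i\notin J_j$. So the $h_i$ form an
antichain, and Lemma~\ref{width} gives $n\leq r$.
\end{proof}

\begin{prop}\label{finite}
There are at most $(2r+1)(r+1)$ gaps.
\end{prop}

\begin{proof}
A gap at $p$ has no lower bound $h\in\oo$, since otherwise the point
$\pi_h(p)\in\p\cap[p,o]$ would clear it. By Lemma~\ref{few}, each
point of $\p$ clears all but at most $r$ gaps.

Consider finitely many distinct gaps $I_i$, at points $p_i$. Draw an
arrow from $i$ to $j\neq i$ if $p_i$ does not clear $I_j$. At most $r$
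arrows leave each vertex, so every nonempty subgraph has a vertex of
degree at most $2r$, and the graph has a proper colouring with $2r+1$
colours. It remains to show that $n\leq r+1$ whenever $p_j$ clears
$I_i$ for all distinct $i,j\in\{1,\dots,n\}$.

Assume $n\geq2$ and fix $i$. Begin with one of the points $w=p_j$,
$j\neq i$, and replace $w$ by $m(p_i,w,p_j)$ for each remaining
$j\neq i$ in turn. The resulting point $w\in\p$ lies in $[p_i,p_j]$
for all $j\neq i$, and it clears $I_i$ by convexity. Since $I_i$ is a
gap at $p_i$, we have $w\notin[p_i,o]$. Choose a half space $k_i$ of
the ultraproduct, not necessarily in $\h$, containing $p_i$ and $o$
but not $w$. It contains no $p_j$ with $j\neq i$. Thus
$k_1,\dots,k_{n-1}$ is an antichain of half spaces containing $o$ but
not $p_n$, and $n-1\leq r$.
\end{proof}

A gap is \emph{minimal} if it properly contains no other gap. We wish
to measure progress along a minimal gap $I$ by the distance from a
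point $w$. In rank greater than one the point must be chosen with
care. Put
\begin{equation*}
  I_w=\{\,h\in I : d(w,h)>0\,\},
\end{equation*}
and call $w\in\p$ \emph{good} for $I$ if $I_w$ is nonempty and, for
every $h_0\in I$, the set
\begin{equation}\label{good}
  \{\,h\in I_w : h\not\subset h_0\,\}
\end{equation}
has a lower bound in $I$.

\begin{prop}\label{height}
Every minimal gap $I$ has a good point. If $w$ and $w'$ are good for
$I$, then there are $h_0\in I$ and $c\in\Lambda$ such that
\begin{equation*}
  d(w',h)=d(w,h)+c\qquad\text{for all $h\in I$ with $h\subset h_0$.}
\end{equation*}
\end{prop}

\begin{proof}
Let $I$ be a gap at $p$, and consider the filters $J\subsetneq I$ with
no lower bound in $I$. By minimality none is a gap, and by
Lemma~\ref{few} all but finitely many are cleared by $p$. Hence some
$w\in\p\cap[p,o]$ clears them all. It does not clear $I$. Given
$h_0\in I$, write the set \eqref{good} as a union of at most $r$
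nonempty chains. Each generates a filter which is contained in $I$,
does not contain $h_0$, and is not cleared by $w$. Each chain
therefore has a lower bound in $I$, and so does their union. Thus $w$
is good.

Now let $w$ and $w'$ be good. For $h\in I$ put $g=\pi_h(w)$,
$g'=\pi_h(w')$ and
\begin{equation*}
  a_h=m(w,w',g),\qquad a_h'=m(w,w',g').
\end{equation*}
By Lemma~\ref{gate} we have $d(w,g')=d(w,g)+d(g,g')$ and
$d(w',g)=d(w',g')+d(g,g')$. Together with \eqref{gromov} this gives
\begin{equation*}
  d(w,h)-d(w',h)=d(w,a_h)-d(w',a_h').
\end{equation*}
By symmetry it suffices to prove that $a_h$ is independent of $h$ once
$h$ is small enough.

The set $K=\{k\in I_w : w'\in k\}$ has a lower bound $l\in I$, because
$w$ is good and no member of $K$ is contained in a member of $I_{w'}$.
Let $h\in I$ with $h\subset l$. Then $\pi_l(w)\in[w,\pi_h(w)]$. Hence
every half space containing $a_l$ but not $w$ contains $a_h$; that is,
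$a_l\in[w,a_h]$. Suppose that $a_l\neq a_h$. Both points lie in $\p$,
so there is $k\in\h$ with $a_h\in k$ and $a_l\notin\overline k$. By
convexity $w\notin\overline k$. Since $k$ contains $a_h$, it contains
both $w'$ and $\pi_h(w)$. Lemma~\ref{gate} now gives $h\subset k$, so
$k\in K$ and therefore $l\subset k$. But then $\overline k$ contains
$w'$ and $\pi_l(w)$, and so contains $a_l$. This contradiction shows
that $a_h=a_l$.
\end{proof}

\section{Weight functions}\label{sec:weights}

This section is devoted to the following theorem. Its point is that
$N$ depends neither on the space nor on the isometries.

\begin{thm}\label{weights}
For all $r,m\geq1$ and $\eps>0$ there is an integer $N$ with the
following property. Let $s_1,\dots,s_m$ be isometries of a median
space $X$ of rank at most $r$. Then there is a set $E$ of at most $N$
points and half spaces of $X$, and a map $\eta:X\to\Prob(E)$, such
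that
\begin{equation*}
  \|s_i\cdot\eta_o-\eta_{s_io}\|<\eps
  \qquad\text{for all $o\in X$ and $1\leq i\leq m$.}
\end{equation*}
\end{thm}

We keep the notation of Section~\ref{sec:gaps}. Let $A$ be the free
abelian group on $P\times H$, and let $\varphi:A\to\Lambda$ be the
quotient map associated with $z\in Z$. Fix enumerations of $T$ and
$A$. They induce enumerations of $\p$, $\h$ and $\Lambda$, in order of
first appearance, which are constant along each orbit in $Z$.

Let $I$ be a minimal gap. A \emph{height} on $I$ is a function
\begin{equation*}
  b_{w,a}:I_w\to\Lambda,\qquad b_{w,a}(h)=d(w,h)+\varphi(a),
\end{equation*}
where $w$ is good and $a\in A$. A height $b$ does not decrease as $h$
shrinks, and its level sets are finite by Lemma~\ref{levels}. It has
no greatest value, since $I$ has no least member and so every member
contains infinitely many others.

Among the first $n$ elements of $\Lambda$, consider those which are
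bounded above by some value of $b$. Let $t_n(b)$ be the greatest of
them, or $-\infty$ if there are none. Let $u_n(b)$ be the first
element, in the enumeration of $\Lambda$, which is a value of $b$ and
exceeds $t_n(b)$. Finally, let
\begin{equation*}
  \sigma_n(b)\in\Prob(\h)
\end{equation*}
be the uniform measure on the finite nonempty set $b^{-1}(u_n(b))$.

\begin{lem}\label{tail}
Let $b$ and $b'$ be heights on $I$. Suppose that, for some $h_0$ in
both domains, they agree on all members of $I$ contained in $h_0$.
Then $\sigma_n(b)=\sigma_n(b')$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Each value of either function is bounded above by a common value, so
$t_n(b)=t_n(b')$ for every $n$. Call this element $t_n$. Any given
value of $b$ or $b'$ is at most $t_n$ for all large $n$. By the
definition of a good point there is $h_1\in I$, which we may take
inside $h_0$, contained in every member $h$ of either domain with
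$h\not\subset h_0$. Once $t_n\geq b(h_1)=b'(h_1)$, both functions
exceed $t_n$ only on half spaces contained in $h_0$, and there they
agree.
\end{proof}

For a map $\theta:Z\to\Prob(T)$, write $\bar\theta_z$ for the image of
$\theta_z$ under the quotient map $T\to\p\sqcup\h$ associated with
$z$. This map is equivariant and is the same for $z$ and $s_iz$. We
may therefore define the \emph{defect}
\begin{equation*}
  D\theta(z)=\sum_{i=1}^m\|s_i\cdot\bar\theta_z-\bar\theta_{s_iz}\|.
\end{equation*}

\begin{prop}\label{borel}
There are Borel maps $\theta^{k,n}:Z\to\Prob(T)$ such that
\begin{equation*}
  \lim_{k\to\infty}\limsup_{n\to\infty}D\theta^{k,n}(z)=0
  \qquad\text{for every $z\in Z$.}
\end{equation*}
\end{prop}

\begin{proof}
We specify $\bar\theta^{k,n}_z$, and lift it to $T$ by using the first
term which represents each element. If $z$ has no gaps, take the point
mass at the point given by Proposition~\ref{nogap}. Otherwise let
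$\mathcal G(z)$ be the set of minimal gaps, which is finite and
nonempty by Proposition~\ref{finite}. For $I\in\mathcal G(z)$ let
$w(z,I)$ be the first good point. Fix a F\o lner sequence $(A_k)$ for
the abelian group $A$, and put
\begin{equation*}
  \bar\theta^{k,n}_z=\frac{1}{|\mathcal G(z)|\,|A_k|}
  \sum_{I\in\mathcal G(z)}\ \sum_{a\in A_k}\sigma_n(b_{w(z,I),a}).
\end{equation*}

To see that these maps are Borel, identify a filter with the set of
terms representing its members. The set of pairs $(z,I)$ for which $I$
is a gap of $z$ is Borel in $Z\times2^H$, because all quantifiers in
its definition range over countable sets. Its sections are finite, so
the Lusin--Novikov theorem provides a Borel listing of the gaps of
$z$. Minimality can be tested on this finite list, and the remaining
steps of the construction involve only countable quantifiers.

Fix $z$ and $s=s_i$. The element $s$ carries the gaps of $z$ and their
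good points to those of $sz$. If there are no gaps, then
$s\cdot\bar\theta^{k,n}_z=\bar\theta^{k,n}_{sz}$ by the uniqueness in
Proposition~\ref{nogap}. Otherwise, for $I\in\mathcal G(z)$ put
$w=w(z,I)$ and $w'=s^{-1}w(sz,sI)$. Both points are good for $I$. As
$s$ preserves distances, and the enumeration of $\Lambda$ is the same
for $z$ and $sz$, the summand of $\bar\theta^{k,n}_{sz}$ indexed by
$(sI,a)$ is $s\cdot\sigma_n(b_{w',a})$. By Proposition~\ref{height}
and Lemma~\ref{tail} there is $c_I\in A$ such that, for each $a\in A$,
\begin{equation*}
  \sigma_n(b_{w',a})=\sigma_n(b_{w,a+c_I})
  \qquad\text{for all large $n$.}
\end{equation*}
Consequently
\begin{equation*}
  \limsup_{n\to\infty}
  \|s\cdot\bar\theta^{k,n}_z-\bar\theta^{k,n}_{sz}\|
  \leq\max_{I\in\mathcal G(z)}
  \frac{|A_k\mathbin{\triangle}(A_k+c_I)|}{|A_k|},
\end{equation*}
and the right hand side tends to zero as $k\to\infty$.
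\end{proof}

It remains to exchange pointwise estimates for uniform ones. We follow
the convexity argument of \cite{O2}; see also
\cite[Section~5.2]{BO}.

\begin{proof}[Proof of Theorem~\ref{weights}]
Let $\mathcal E$ be the convex set of locally constant maps from $Z$
to the finitely supported probability measures on $T$. For
$\theta\in\mathcal E$ the function $D\theta$ is continuous, since it
depends only on $\theta_z$, the $\theta_{s_iz}$, and finitely many of
the statements \eqref{plain}. For each $z$ it is a convex function of
$\theta$.

We claim that some $\theta\in\mathcal E$ has $D\theta<\eps$
everywhere. If not, the convex set
\begin{equation*}
  \{\,f\in C(Z,\R) : f\geq D\theta\text{ for some }
  \theta\in\mathcal E\,\}
\end{equation*}
is disjoint from the open convex set $\{f:\max f<\eps\}$. The
Hahn--Banach theorem then gives a Borel probability measure $\mu$ on
$Z$ with $\int D\theta\,d\mu\geq\eps$ for all $\theta\in\mathcal E$.
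On the other hand defects are bounded by $2m$, so
Proposition~\ref{borel}, Fatou's lemma and dominated convergence give
$k$ and $n$ with $\int D\theta^{k,n}\,d\mu<\eps/2$. Since $Z$ is
totally disconnected, $\theta^{k,n}$ can be approximated by elements
of $\mathcal E$ in the $L^1$-norm of the finite measure
$\mu+\sum_i(s_i)_*\mu$. The inequality
\begin{equation*}
  |D\theta(z)-D\theta'(z)|\leq\sum_{i=1}^m
  \bigl(\|\theta_z-\theta'_z\|+\|\theta_{s_iz}-\theta'_{s_iz}\|\bigr)
\end{equation*}
now yields $\theta\in\mathcal E$ with $\int D\theta\,d\mu<\eps$, a
contradiction.

Fix $\theta$ as in the claim. By compactness it takes finitely many
values, so all of them are supported in one finite set
$T_0\subset T$. Put $N=|T_0|$; it depends only on $r$, $m$ and $\eps$.

Finally, let $X$ and the isometries be given. We may assume that $X$
is not a point. Choose an evaluation for the resulting action of $\F$,
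and let $E$ be the set of values of the terms in $T_0$. For $o\in X$
let $z(o)$ be the type of the corresponding configuration, and put
$\eta_o=\bar\theta_{z(o)}$. As $z(s_io)=s_iz(o)$, the required
inequality follows from $D\theta<\eps$.
\end{proof}

\section{Permanence}\label{sec:permanence}

We now combine weight functions with the measures supplied by the
stabilisers, keeping track of word lengths. Note that exactness passes
to subgroups, and that uniform exactness does so with the same
modulus.

\begin{lem}\label{glue}
Let $G$ act on a set $Y$, let $S\subset G$ be a window with
$|S|\leq m$, and let $E\subset Y$ have at most $N$ elements. Suppose
that $\eta:G\to\Prob(E)$ satisfies
$\|s\cdot\eta_g-\eta_{sg}\|<\eps$ for all $s\in S$ and $g\in G$.
\begin{enumerate}
\item If the stabilisers of the elements of $E$ are exact, then there
are a finite set $F\subset G$ and a map $\nu:G\to\Prob(F)$ with
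$\|s\cdot\nu_g-\nu_{sg}\|<2\eps$ for all $s\in S$ and $g\in G$.
\item If these stabilisers are uniformly exact with modulus $R$, then
we may take $F=S^L$, where $L=N+(2N+1)R(mN,\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Make $E$ into a graph by joining $y$ to $sy$ whenever $s\in S$ and
both lie in $E$. Choose a root in each component. For $y\in E$ let
$t(y)$ be the root of its component, and choose $z_y\in S^N$ with
$z_yt(y)=y$. For each root $t$ the set
\begin{equation*}
  S_t=\{\,z_{sy}^{-1}sz_y : s\in S,\ y\in E,\ sy\in E,\ t(y)=t\,\}
\end{equation*}
is a window in the stabiliser $G_t$. It has at most $mN$ elements and
lies in $S^{2N+1}$. Apply the definition of exactness to $S_t$ and
$\eps$, obtaining a finite set $F_t\subset G_t$ and a map
$G_t\to\Prob(F_t)$. Precompose this with a map $G\to G_t$ which is
equivariant for left multiplication by $G_t$. The result is a map
$\nu^t:G\to\Prob(F_t)$ such that
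$\|c\cdot\nu^t_g-\nu^t_{cg}\|<\eps$ for all $c\in S_t$ and $g\in G$.

Define
\begin{equation*}
  \kappa(y,g)=z_y\cdot\nu^{t(y)}_{z_y^{-1}g},\qquad
  \nu_g=\sum_{y\in E}\eta_g(y)\,\kappa(y,g).
\end{equation*}
If $y$ and $sy$ lie in $E$, then taking $c=z_{sy}^{-1}sz_y$ shows that
\begin{equation}\label{kappa}
  \|s\cdot\kappa(y,g)-\kappa(sy,sg)\|<\eps.
\end{equation}
In the sums defining $s\cdot\nu_g$ and $\nu_{sg}$, pair the summands
indexed by $y$ and $sy$ with the common weight
$\min\{\eta_g(y),\eta_{sg}(sy)\}$. By \eqref{kappa} the paired parts
differ by less than $\eps$. The remaining weights have total
$\|s\cdot\eta_g-\eta_{sg}\|<\eps$. Hence
$\|s\cdot\nu_g-\nu_{sg}\|<2\eps$.

Every $\nu_g$ is supported in $\bigcup_tS^NF_t$, which proves (1). In
case (2) we take $F_t=S_t^{R(mN,\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
In Theorem~A only the implication from the stabilisers to the group
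needs proof. In Theorem~B we may assume that $\cc$ is closed under
taking subgroups. We prove both theorems by induction on the rank
bound $r$. A median space of rank $0$ is a point, and then there is
nothing to show.

Let $G$ act on $X$, of rank at most $r\geq1$. By
Proposition~\ref{rankdrop} the stabiliser of a half space acts on a
median space of rank at most $r-1$, and the point stabilisers of that
action are subgroups of point stabilisers of $G$. By induction, in the
setting of Theorem~A the stabilisers of all points and half spaces are
exact. In the setting of Theorem~B they are uniformly exact, with a
common modulus $R$ depending only on $r$ and $\cc$.

Let $S$ be a window with at most $m$ elements and let $\eps>0$. Apply
Theorem~\ref{weights} to the elements of $S$, with $\eps/2$ in place
of $\eps$. Fix $o\in X$ and apply Lemma~\ref{glue} to the map
$g\mapsto\eta_{go}$, taking for $Y$ the set of all points and half
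spaces of $X$. Part (1) of the lemma proves Theorem~A. Part (2) proves
Theorem~B, since $L$ depends only on $r$, $\cc$, $m$ and $\eps$.
\end{proof}

\begin{rem}
Taking for $Y$ a quotient group, Lemma~\ref{glue} also shows that
extensions of groups in one uniformly exact class by groups in another
form a uniformly exact class.
\end{rem}

\section{Cubulated groups}\label{sec:groups}

A \emph{marked group} is a quotient of a fixed finitely generated free
group $\F$. A sequence $G_i$ of marked groups \emph{converges} to $G$
if, for each word, triviality in $G_i$ is eventually equivalent to
triviality in $G$. The consequences of uniform exactness for such
sequences are due to Ozawa \cite{O3}; we include the short argument.

\begin{prop}\label{limits}
Suppose that marked groups $G_i$ from a uniformly exact class converge
to $G$. Then $G$ is uniformly exact, and
$\|a\|_{C^*_r(G_i)}\to\|a\|_{C^*_r(G)}$ for every $a\in\mathbb C\F$.
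\end{prop}

\begin{proof}
Let $S$ be a window in $G$, and lift it to a window in $\F$ with
images $S_i\subset G_i$. Put $L=R(|S|,\eps/2)$, where $R$ is the
modulus of the class. For large $i$ the markings identify $S_i^{L+1}$
with $S^{L+1}$. Take maps $\nu^i:G_i\to\Prob(S_i^L)$ as in the
definition, with tolerance $\eps/2$, and regard them as maps on $\F$.
Their pointwise limit along a nonprincipal ultrafilter descends to a
map $G\to\Prob(S^L)$ which satisfies the definition with tolerance
$\eps$. Thus $G$ is uniformly exact.

Next let $\Gamma$ be any group, $S\subset\Gamma$ a window and
$\nu:\Gamma\to\Prob(S^L)$ a map satisfying the definition with
tolerance $\eps$. Define an isometry
$V:\ell^2\Gamma\to\ell^2(S^L)\otimes\ell^2\Gamma$ by
\begin{equation*}
  V\delta_x=\sum_y\nu_x(y)^{1/2}\,\delta_y\otimes\delta_{y^{-1}x}.
\end{equation*}
Let $\lambda$ be the left regular representation. For $s\in S$ the
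vectors $((\lambda(s)\otimes1)V-V\lambda(s))\delta_x$ are pairwise
orthogonal and have norm at most $\sqrt\eps$. So for $a$ supported in
$S$ we have
\begin{equation*}
  \|\lambda(a)|_{\ell^2(S^L)}\|\leq\|\lambda(a)\|\leq
  \|\lambda(a)|_{\ell^2(S^L)}\|+\sqrt\eps\,\|a\|_1.
\end{equation*}
Given $a\in\mathbb C\F$, apply this to $G$ and to the $G_i$, using the
images of a window containing the support of $a$ and a common value of
$L$. The restricted norms coincide for large $i$, and $\eps$ is
arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem C]
The groups of order at most $n$ form a uniformly exact class: take
every $\nu_g$ to be the uniform measure on the subgroup $S^n$. Apply
Theorem~B to the vertex sets of the cube complexes, and then apply
Proposition~\ref{limits}.
\end{proof}

In particular, the spectral radius of the simple random walk is a
continuous function on the closure of this class in the space of
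marked groups. Theorem~C applies to every group acting properly and
cocompactly on a $\CAT(0)$ cube complex. Examples include the finitely
presented $C'(1/6)$ groups \cite{Wise} and the simple groups of Burger
and Mozes \cite{BM}. It applies also to finitely generated Coxeter
groups \cite{NR}. Since the class is closed under subgroups, all
limits of marked subgroups of any one of these groups are exact.

Theorem~B allows infinite stabilisers too. Abelian groups form a
uniformly exact class, as one sees by averaging over boxes in the
elements of $S$. By the remark in Section~\ref{sec:permanence}, so do
solvable groups of bounded derived length. Thus Higman's group, which
acts on a $\CAT(0)$ square complex with metabelian vertex stabilisers
\cite{Mar}, is uniformly exact.

We end with the groups that motivated \cite{GN}. A finitely generated
Artin group of type FC acts on a finite dimensional $\CAT(0)$ cube
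complex whose vertex stabilisers are conjugates of its finitely many
standard parabolic subgroups of finite type \cite{CD}. The Artin
groups of types $A_n$, $B_n$, $D_n$ and $I_2(n)$ are obtained from
free groups and finite groups by finitely many extensions and passages
to subgroups; for type $D_n$ see \cite{CP}. Theorem~B therefore gives:

\begin{thm}
A finitely generated Artin group of type FC is uniformly exact if and
only if its parabolic subgroups of finite type are. This is the case
whenever all irreducible standard parabolic subgroups of finite type
have type $A$, $B$, $D$ or $I_2$. \qed
\end{thm}

\end{document}
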